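\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[all,cmtip]{xy}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{mainthm*}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\LSym}{LSym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\trdeg}{trdeg}
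\DeclareMathOperator*{\colim}{colim}
\newcommand{\RG}{\mathbf{R}\Gamma}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}

\begin{document}
\title{Multiplicative factorizations of maps to big Cohen-Macaulay algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that for any weakly functorial assignment of big Cohen-Macaulay algebras $R \mapsto B_R$ and any proper surjective map $Y \to \Spec R$, there is a factorization $R \to \RG(Y,\cO_Y) \to B_R$ of derived commutative algebras. This answers a question of Schwede. For excellent domains with dualizing complexes we prove a converse. Examples in characteristic zero show that one functoriality square does not suffice, and that functoriality cannot be replaced by enlarging the algebra.
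\end{abstract}

\maketitle

\section{Introduction}

Many applications of big Cohen-Macaulay (BCM) algebras require that they can be chosen compatibly with ring maps. Such weakly functorial choices were constructed by Hochster and Huneke in equal characteristic \cite{HH92,HH95} and by Andr\'e in mixed characteristic \cite{And20}. In residue characteristic $p>0$ one can use the absolute integral closure $R^+$ or its $p$-adic completion \cite{HH92,Bha20}. These two algebras also absorb the coherent cohomology of proper maps \cite{Bha12,Bha20}.

Schwede recently showed that part of the last property follows from functoriality alone \cite{Sch26}. Suppose $R$ is reduced, universally catenary, equidimensional and local, and $Y=\Proj S$ is a blowup with Rees algebra $S$. If the projection $S\to R$ is covered by a map $B_S\to B_R$ of BCM algebras, he proves that $R\to B_R$ factors through $\RG(Y,\cO_Y)$ in the derived category $D(R)$. He asks whether, for a weakly functorial assignment, there is a factorization of derived commutative algebras. He also remarks that alterations can be treated, under some hypotheses, when $B_R$ is an $R^+$-algebra.

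We answer his question for all proper surjective maps, with no $R^+$-algebra hypothesis, and we show that the resulting property characterizes functoriality. Below, \emph{weakly CM} means that local cohomology at each prime vanishes in degrees less than its height.

\begin{mainthm*}[Theorems \ref{thm.Forward} and \ref{thm.Converse}]
Suppose $R$ is a reduced, universally catenary, locally equidimensional Noetherian ring and $B$ is an $R$-algebra. Consider the following conditions.
\begin{enumerate}[\rm (a)]
\item For every sequence of surjections $\cdots\to S_2\to S_1\to R$ of reduced, locally equidimensional, finite type $R$-algebras, there are weakly CM $S_k$-algebras $B_k$ and a commutative diagram of rings
\[
\xymatrix{
\cdots \ar[r] & S_2 \ar[r]\ar[d] & S_1 \ar[r]\ar[d] & R \ar[d]\\
\cdots \ar[r] & B_2 \ar[r] & B_1 \ar[r] & B.
}
\]
\item For every sequence of proper surjective maps $\cdots\to Y_2\to Y_1\to\Spec R$, there is a factorization of derived commutative $R$-algebras
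\[
R\to \colim_j \RG(Y_j,\cO_{Y_j})\to B.
\]
\end{enumerate}
Then {\rm (a)} implies {\rm (b)}. If $R$ is an excellent domain with a dualizing complex, then {\rm (a)} and {\rm (b)} are equivalent.
\end{mainthm*}

Condition (a) holds for $B=B_R$ whenever $R\mapsto B_R$ is a weak CM-assignment in the sense of \cite{Sch26}. Taking a constant sequence in (b) then answers Schwede's question, see Corollary \ref{cor.Main}. The converse comes from a procedure that turns Cohen-Macaulay derived algebras into ordinary ones. The same procedure gives a smallest weak CM-assignment (Corollary \ref{cor.Smallest}). For $\bQ$-algebras, this construction uses resolution of singularities and Grauert-Riemenschneider vanishing in place of reduction modulo $p$.

The main theorem of \cite{Sch26} assumes only one square of the diagram in (a). We extend that theorem to alterations and remove its hypothesis on $B_R$ (Theorem \ref{thm.OneSquare}). However, the following examples in characteristic zero show that some hypothesis like (a) is needed for our main result.
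\begin{itemize}
\item One square does not give a multiplicative factorization, even for a normal ring of dimension three (Theorem \ref{thm.OneSquareFails}).
\item There is a BCM algebra $B$ and a blowup $Y$ such that no BCM algebra receiving a map from $B$ admits a factorization through $\RG(Y,\cO_Y)$, even in $D(R)$ (Theorem \ref{thm.NoEnlargement}).
\end{itemize}
The second example also gives two BCM algebras over a quotient singularity that do not map to a common one. This is in contrast with Dietz's theorem in characteristic $p>0$ \cite{Die07} and its perfectoid analog \cite{MS21}; compare \cite{DRG}.

Surjections from Rees algebras were used for related purposes in \cite{Ma18}, \cite[Proposition 3.7]{MS21} and \cite{RVS24}, as well as in \cite{Sch26}. Our additional step is to use infinitely many Rees variables, so that the codimension of $\Spec R$ tends to infinity. For the converse we rely on the vanishing theorems of \cite{HH92,Bha12,Bha20,Mur}. The observation that a resolution gives a Cohen-Macaulay complex is due to Roberts \cite{Rob80}; see \cite{IMSW21} for its multiplicative structure.

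\section{Preliminaries}

\subsection{Big Cohen-Macaulay modules and algebras}

Throughout this subsection $R$ is Noetherian.

\begin{definition}
A complex $M\in D^{\geq0}(R)$ is \emph{weakly CM} if $\RG_\fq(M_\fq)\in D^{\geq\height\fq}$ for every $\fq\in\Spec R$.
\end{definition}

This class is closed under extensions, direct sums, filtered colimits and shifts $[-d]$ with $d\geq0$. Over a catenary equidimensional local ring $(R,\fm)$, a module $M$ is weakly CM if and only if every system of parameters is a weakly regular sequence on $M$, see \cite[Corollary 2.8]{Bha20} and \cite[Section 2.1]{Sch26}. If also $\fm M\neq M$, then $M$ is \emph{balanced big Cohen-Macaulay}, or \emph{BCM}.

A weakly CM module over a localization $R_\fn$ is weakly CM over $R$. Indeed, if $\fq\not\subseteq\fn$, then some element of $\fq$ acts invertibly on it.

\begin{lemma}\label{lem.Depth}
Suppose $M\in D^{\geq0}(R)$ and $J$ is an ideal with $\RG_\fq(M_\fq)\in D^{\geq c}$ for all primes $\fq\supseteq J$. Then $\RG_J(M)\in D^{\geq c}$. Hence $\Ext^i_R(N,M)=0$ for $i<c$ and every module $N$ killed by $J$.
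\end{lemma}
\begin{proof}
Let $i$ be least with $H^i_J(M)\neq0$, and let $\fq$ be an associated prime of this module. Then $\fq\supseteq J$ and $H^i_\fq(M_\fq)=H^0_\fq(H^i_J(M)_\fq)\neq0$, so $i\geq c$. For the last statement, use $\mathbf{R}\Hom(N,M)\cong\mathbf{R}\Hom(N,\RG_J M)$.
\end{proof}

Following \cite{Sch26}, a \emph{weak CM-assignment} on a class of rings and maps chooses a weakly CM $R$-algebra $B_R$ for each ring $R$ in the class. It is required that each map $S\to R$ in the class is covered by some ring map $B_S\to B_R$. We need only the following consequence.

\begin{definition}
An $R$-algebra $B$ is \emph{liftable} if it satisfies condition (a) of the Main Theorem.
\end{definition}

\subsection{Derived commutative algebras}

We use the $\infty$-category of derived commutative $R$-algebras of \cite[Section 4]{Rak20}, and call its objects \emph{derived algebras}. Limits and filtered colimits are computed on underlying complexes, pushouts are derived tensor products, and the free algebra functor is $\LSym=\bigoplus_i\LSym^i$. The objects concentrated in degree zero form the category of ordinary $R$-algebras. Taking limits over affine opens makes $X\mapsto\RG(X,\cO_X)$ a functor from $R$-schemes to derived algebras. Every map of derived algebras is in particular a map of $E_\infty$-algebras. Over $\bQ$, derived algebras are modeled by commutative dg algebras.

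The construction in the next lemma is the usual way to cover an affine stack by an affine scheme, cf.\ \cite{Toe06,MM}. What matters for us is that it preserves depth.

\begin{lemma}\label{lem.Cover}
Suppose $R$ is Noetherian and $C$ is a weakly CM derived $R$-algebra. There is a map $C\to\sB(C)$ to an ordinary weakly CM $R$-algebra such that every map from $C$ to an ordinary $R$-algebra factors through $\sB(C)$.
\end{lemma}
\begin{proof}
Choose classes $\alpha\in H^{d_\alpha}(C)$ with $d_\alpha\geq1$ that generate $H^{>0}(C)$. Set $G=\bigoplus_\alpha\bZ[1-d_\alpha]$. The classes define a map $G[-1]\to C$, and we form the pushout
\[
C^{(1)}=C\otimes^{\mathbf L}_{\LSym_\bZ(G[-1])}\bZ .
\]
The map $C\to C^{(1)}$ kills $H^{>0}(C)$. If $C\to B$ is a map to an ordinary ring, then $G[-1]\to B$ is null because $H^{>0}(B)=0$. So $C\to B$ extends to $C^{(1)}$.

Form the same pushout in increasingly filtered algebras, with $C$ in level $0$ and $G[-1]$ in level $1$. The attaching map is zero on associated gradeds. Thus $C^{(1)}$ has an exhaustive filtration with graded pieces $C\otimes^{\mathbf L}_\bZ\LSym^i_\bZ(G)$ for $i\geq0$. The complex $G$ corresponds to a cosimplicial free abelian group, and $\LSym^i_\bZ(G)$ is computed by applying $\operatorname{Sym}^i$ termwise. It is therefore represented by a complex of free abelian groups in degrees $\geq0$. Tensoring with such a complex preserves $D^{\geq c}$ and commutes with local cohomology. Hence $C^{(1)}$ is weakly CM.

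Repeat the construction, and let $\sB(C)$ be the colimit of $C\to C^{(1)}\to C^{(2)}\to\cdots$. It is weakly CM and has no cohomology in positive degrees, so it is an ordinary algebra. A map $C\to B$ extends at each stage, and hence to the colimit.
\end{proof}

For commutative dg algebras over $\bQ$, the algebra $C^{(1)}$ is obtained by adjoining variables $x_\alpha$ of degree $d_\alpha-1$ whose differentials represent the $\alpha$. The filtration is by polynomial degree.

\section{The BCM condition and multi-Rees algebras}

In this section $R$ is reduced, universally catenary, locally equidimensional and Noetherian. By an \emph{alteration} we mean a projective map $Y\to\Spec R$, with $Y$ reduced, that induces a bijection on generic points and finite extensions of their residue fields.

Every proper surjective $X\to\Spec R$ receives an $R$-map from an alteration. To see this, choose a closed point in the fiber over each minimal prime, take the disjoint union of their closures, and apply Chow's lemma.

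Fix a sequence of alterations $\cdots\to Y_2\to Y_1\to\Spec R$, and let $F_1\subseteq F_2\subseteq\cdots$ be their total rings of fractions. Embed $Y_j$ in a projective space and trivialize $\cO(1)$ at the generic points. This gives a finitely generated $R$-submodule $V_j\subseteq F_j$ with $V_jF_j=F_j$ and $Y_j=\Proj R[V_jt]$. For the blowup of an ideal $I$ of positive height we can take $V_j=I$. Set
\[
S_k=R[V_1t_1,\dots,V_kt_k]\subseteq F_k[t_1,\dots,t_k],\qquad S_0=R.
\]
Sending $t_k$ to zero gives a surjection $S_k\to S_{k-1}$. For $1\leq j\leq k$, let
\[
J_{j,k}=(V_jt_j,\dots,V_kt_k)=\ker(S_k\to S_{j-1}),\qquad U_{j,k}=\Spec S_k\setminus V(J_{j,k}).
\]
For $k<j$, set $J_{j,k}=0$ and $U_{j,k}=\emptyset$.

\begin{lemma}\label{lem.Rees}
With notation as above, we have the following.
\begin{enumerate}[\rm (1)]
\item $S_k$ is reduced and locally equidimensional, and is a domain if $R$ is.
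\item If $j\leq k$ and $Q\supseteq J_{j,k}$ is prime, then $\height Q=\height(Q/J_{j,k})+k-j+1$.
\item There are $R$-maps $U_{j,k}\to Y_j$ compatible with $U_{j,k}\to U_{j,k+1}$, with $U_{j+1,k}\subseteq U_{j,k}$, and with $Y_{j+1}\to Y_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
The ring $S_k$ is reduced and has one minimal prime $\fP$ over each minimal prime $\fp$ of $R$. The extension $R/\fp\subseteq S_k/\fP$ has transcendence degree $k$. For a prime $Q\supseteq\fP$ lying over $\fq$, the dimension formula and the equidimensionality of $R_\fq$ give
\[
\height(Q/\fP)=\height\fq+k-\trdeg_{\kappa(\fq)}\kappa(Q).
\]
The right side does not depend on $\fP$, which proves (1). Comparing this formula for $S_k$ and $S_{j-1}$ proves (2).

The open set $U_{j,k}$ is covered by the complements of the sets $V(V_it_i)$ for $j\leq i\leq k$. The inclusion $R[V_it_i]\subseteq S_k$ maps the $i$th of these to $Y_i$, and hence to $Y_j$. At the generic points all of these maps are induced by $F_j\subseteq F_k$. They glue because $S_k$ is reduced and $Y_j$ is separated. The compatibilities hold on each member of the cover, since $S_{k+1}\to S_k$ is the identity on $R[V_it_i]$ for $i\leq k$.
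\end{proof}

We first record what one square gives. The case $k=1$ contains the main theorem of \cite{Sch26}: take $M=B_S$ and compose with the map to $B_R$.

\begin{theorem}\label{thm.OneSquare}
Let $Y=\Proj R[Vt]$ be an alteration and set $S=R[Vt_1,\dots,Vt_k]$. Suppose either that $k\geq2$, or that $k=1$ and $Y\to\Spec R$ is birational. For every $S$-linear map $S\to M$ to a weakly CM $S$-module, the composition $R\to S\to M$ factors through $\RG(Y,\cO_Y)$ in $D(R)$.
\end{theorem}
\begin{proof}
Apply Lemma \ref{lem.Rees} to the constant sequence, and write $J=J_{1,k}$ and $U=U_{1,k}$. Let $K$ be the fiber of $R\to\RG(Y,\cO_Y)$. We must show that $K\to M$ is zero. Because of the map $U\to Y$, the composition $K\to M\to\RG(U,\widetilde M)$ is zero. So $K\to M$ factors through $N=\RG_J(M)$, and it suffices to show that $\Hom_{D(R)}(K,N)=0$.

For $\fq\in\Spec R$, the prime $Q=\fq+J$ has height $\height\fq+k$. Hence
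\[
\RG_\fq(N_\fq)=\RG_Q(M_Q)\in D^{\geq\height\fq+k}.
\]
By Lemma \ref{lem.Depth}, $\Ext^i_R(H,N)=0$ whenever $H$ is a finitely generated module with support of codimension $>i-k$.

We apply this to $H=H^i(K)$, which vanishes for $i\leq0$. If $i=1$, we need codimension $>1-k$. This is automatic for $k\geq2$, and it holds for $k=1$ by birationality. If $i\geq2$, then $H^i(K)=H^{i-1}(Y,\cO_Y)$. Its support has codimension $\geq i$, because the fiber of $Y$ over $\fq$ has dimension at most $\max(0,\height\fq-1)$. Thus $\Ext^i_R(H^i(K),N)=0$ for all $i$. Since $K$ is bounded, the result follows.
\end{proof}

To obtain a multiplicative factorization, we let $k$ go to infinity. The local cohomology term then disappears in the limit.

\begin{theorem}\label{thm.Forward}
Suppose $B$ is a liftable $R$-algebra and $\cdots\to X_2\to X_1\to\Spec R$ is a sequence of proper surjective maps. Then there is a map of derived $R$-algebras $\colim_j\RG(X_j,\cO_{X_j})\to B$.
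\end{theorem}
\begin{proof}
Choose an alteration $Y_1$ mapping to $X_1$, and inductively an alteration $Y_{j+1}$ mapping to $Y_j\times_{X_j}X_{j+1}$. It suffices to treat the sequence $Y_j$. Form the rings $S_k$ as above. By Lemma \ref{lem.Rees}(1) and liftability, there are weakly CM $S_k$-algebras $B_k$ for $k\geq1$, with compatible maps $\cdots\to B_2\to B_1\to B_0=B$.

Let $W_{j,k}$ be the preimage of $U_{j,k}$ in $\Spec B_k$. By Lemma \ref{lem.Rees}(3), the maps
\[
Y_j\longleftarrow W_{j,k}\longrightarrow\Spec B_k
\]
form a strictly commutative diagram of $R$-schemes as $j$ and $k$ vary. Taking derived global sections and limits, we get maps of derived $R$-algebras
\begin{equation}\label{eq.Zigzag}
\RG(Y_j,\cO_{Y_j})\longrightarrow\lim_k\RG(W_{j,k},\cO)\xleftarrow{\ \rho_j\ }\lim_kB_k
\end{equation}
that are natural in $j$. Here both limits are derived.

The fiber of $\rho_j$ is $\lim_k\RG_{J_{j,k}}(B_k)$. By Lemmas \ref{lem.Rees}(2) and \ref{lem.Depth}, we have $\RG_{J_{j,k}}(B_k)\in D^{\geq k-j+1}$ for $k\geq j$. The limit is unchanged by dropping finitely many terms, and limits preserve $D^{\geq c}$. So the fiber lies in $D^{\geq c}$ for every $c$, and $\rho_j$ is an equivalence.

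Now take the colimit of \eqref{eq.Zigzag} over $j$, invert the second arrow, and compose with the projection $\lim_kB_k\to B_0=B$.
\end{proof}

\begin{corollary}\label{cor.Main}
Suppose we have a weak CM-assignment for surjections between reduced, locally equidimensional, finite type $R$-algebras. Then for every proper surjective map $Y\to\Spec R$ there is a factorization of derived commutative $R$-algebras
\[
R\to\RG(Y,\cO_Y)\to B_R.
\]
In particular, every module-finite extension of $R$ admits an $R$-algebra map to $B_R$.
\end{corollary}
\begin{proof}
Taking $B_k=B_{S_k}$ shows that $B_R$ is liftable. Apply Theorem \ref{thm.Forward} to the constant sequence.
\end{proof}

\begin{remark}
The proof uses only the rings $S_k$ of Lemma \ref{lem.Rees}. So if $R$ is a domain, an assignment on domains is enough. If $(R,\fm)$ is local, an assignment on local rings essentially of finite type over $R$ is enough: localize each $S_k$ at the preimage of $\fm$.
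\end{remark}

\section{The converse}

In this section, all domains are excellent and admit dualizing complexes. For such a domain $S$, fix an algebraic closure $\overline L$ of its fraction field. Let $\Alt(S)$ be the set of isomorphism classes of alterations $Z\to\Spec S$ equipped with an $S$-map $\Spec\overline L\to Z$. There is at most one pointed map between two such alterations, and we write $Z'\geq Z$ if there is one from $Z'$ to $Z$. Taking closures in products shows that $\Alt(S)$ is directed. Set
\[
A_Z=\RG(Z,\cO_Z),\qquad\cA_S=\colim_{Z\in\Alt(S)}A_Z.
\]
Note that $H^0(\cA_S)=S^+$.

Normalize a dualizing complex $\omega_S^\bullet$ so that its generic stalk is in degree zero. For $M\in D^b_{fg}(S)$, local duality says that
\begin{equation}\label{eq.Duality}
H^i_\fq(M_\fq)\ \text{ is the Matlis dual of }\ \Ext_S^{\height\fq-i}(M,\omega_S^\bullet)_\fq .
\end{equation}
The following proposition collects known vanishing theorems.

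\begin{proposition}\label{prop.ACM}
The derived algebra $\cA_S$ is weakly CM.
\end{proposition}
\begin{proof}
Every alteration of $S_\fq$ extends to one of $S$, so $(\cA_S)_\fq=\cA_{S_\fq}$. We may thus assume that $(S,\fq)$ is local of dimension $h$, and we must show that $H^i_\fq(\cA_S)=0$ for $i<h$.

Suppose $S\supseteq\bQ$. Regular alterations are cofinal by resolution of singularities \cite{Tem08}. For these, $H^{>0}(Z,\omega_Z)=0$ by Grauert-Riemenschneider vanishing in the form of \cite[Theorem B]{Mur}. Grothendieck duality and \eqref{eq.Duality} give $H^i_\fq(A_Z)=0$ for $i<h$.

Suppose $S$ has characteristic $p>0$. The groups $H^{>0}(Z,\cO_Z)$ are killed by a finite cover of $Z$ \cite[Theorem 1.5]{Bha12}. So $\cA_S=S^+$, which is BCM by \cite{HH92}.

Finally, suppose $0\neq p\in\fq$. By \cite[Theorem 1.11]{Bha20}, each $Z$ has a finite cover $Z'$ such that $\RG(Z,\cO_Z/p)\to\RG(Z',\cO_{Z'}/p)$ factors through $H^0(Z',\cO_{Z'})/p$. Hence the cone of $p$ on $\cA_S$ is $S^+/p$. This is a BCM $S/p$-module by \cite[Theorem 1.1]{Bha20}, so $H^{i-1}_\fq(S^+/p)=0$ for $i<h$. It follows that $p$ acts injectively on $H^i_\fq(\cA_S)$. That module is $p$-power torsion, so it is zero.
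\end{proof}

We next make the vanishing uniform, using the finiteness argument of \cite{HL07}.

\begin{lemma}\label{lem.Uniform}
For each $Z\in\Alt(S)$ there is $Z^\dagger\geq Z$ such that $H^i_\fq((A_Z)_\fq)\to H^i_\fq((A_{Z^\dagger})_\fq)$ is zero for all $\fq\in\Spec S$ and all $i<\height\fq$.
\end{lemma}
\begin{proof}
For $Z'\geq Z$, let $N_{Z'}$ be the image of
\[
\bigoplus_{e>0}\Ext^e_S(A_{Z'},\omega_S^\bullet)\to\bigoplus_{e>0}\Ext^e_S(A_Z,\omega_S^\bullet).
\]
These finitely generated modules decrease as $Z'$ grows. Choose $Z^\dagger$ so that the support of $N_{Z^\dagger}$ is minimal. By \eqref{eq.Duality}, it suffices to show that this support is empty.

Otherwise, let $\fq$ be a generic point of it. By \eqref{eq.Duality}, the image of $\bigoplus_{i<\height\fq}H^i_\fq((A_Z)_\fq)$ in the local cohomology of $(A_{Z^\dagger})_\fq$ has finite length. By Proposition \ref{prop.ACM}, this image dies on some $Z'\geq Z^\dagger$. Then $(N_{Z'})_\fq=0$, contradicting minimality.
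\end{proof}

The construction is weakly functorial. Suppose $\varphi:S'\to S$ is any map of domains. The composition $S'\to\overline L$ extends to a valuation ring $V$ of $\overline{L'}$, see \cite[Theorem 5.21]{AM}. By the valuative criterion, each $Z\in\Alt(S')$ acquires a $V$-point, and so $Z\times_{S'}S$ acquires an $\overline L$-point. Let $\varphi^*Z\in\Alt(S)$ be its reduced closure. The map $Z\mapsto\varphi^*Z$ preserves order, and the projections $\varphi^*Z\to Z$ are natural in $Z$. They induce a map of derived $S'$-algebras $\cA_{S'}\to\cA_S$.

\begin{theorem}\label{thm.Converse}
Suppose $R$ is an excellent domain with a dualizing complex. Every $R$-algebra $B$ satisfying condition {\rm (b)} of the Main Theorem is liftable.
\end{theorem}
\begin{proof}
Let $\varphi_k:S_{k+1}\to S_k$ be a sequence as in condition (a), with $S_0=R$. Inductively choose minimal primes $\fP_k\subseteq S_k$ with $\varphi_k(\fP_{k+1})\subseteq\fP_k$. Since $S_k$ is locally equidimensional, a weakly CM $S_k/\fP_k$-module is weakly CM over $S_k$. So we may assume that every $S_k$ is a domain.

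We can choose nonempty countable directed subsets $\Lambda_k\subseteq\Alt(S_k)$ that are closed under $Z\mapsto Z^\dagger$ and satisfy $\varphi_k^*\Lambda_{k+1}\subseteq\Lambda_k$. Indeed, start with the trivial alterations, and close up under $\dagger$, the $\varphi_k^*$, and a choice of upper bound for each pair.

Set $C_k=\colim_{Z\in\Lambda_k}A_Z$. By Lemma \ref{lem.Uniform}, $C_k$ is weakly CM over $S_k$, and there are maps of derived $S_{k+1}$-algebras $C_{k+1}\to C_k$. The set $\Lambda_0$ has a cofinal sequence, so (b) gives a map $C_0\to B$. Let $B_0=B$, and let $B_k=\sB(C_k)$ for $k\geq1$. By Lemma \ref{lem.Cover}, $B_k$ is weakly CM for $k\geq1$, and each composition $C_{k+1}\to C_k\to B_k$ extends to $B_{k+1}$.
\end{proof}

\begin{corollary}\label{cor.Smallest}
The algebras $\cB_R=\sB(\cA_R)$ form a weak CM-assignment for all maps between excellent domains with dualizing complexes, and $(\cB_R)_\fq$ is BCM over $R_\fq$ for every prime $\fq$.

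If $B$ is any liftable $R$-algebra, then $\cB_R$ maps to a pure ring extension of $B$, and to $B$ itself if $R$ is countable. In particular, $I\cB_R\cap R\subseteq IB\cap R$ for all ideals $I\subseteq R$.
\end{corollary}
\begin{proof}
Proposition \ref{prop.ACM} and Lemma \ref{lem.Cover} show that $\cB_R$ is weakly CM, and that $\cA_{R'}\to\cA_R\to\cB_R$ extends to $\cB_{R'}$ for any $R'\to R$. The marked points give a map $\cA_R\to\cA_{R/\fq}\to\overline{\kappa(\fq)}$. It extends to $\cB_R$, so $\cB_R\otimes\kappa(\fq)\neq0$.

Now let $B$ be liftable. If $R$ is countable, then $\Alt(R)$ has a cofinal sequence and Theorem \ref{thm.Forward} gives $\cA_R\to B$. In general, use that theorem to choose a map $A_Z\to B$ for each $Z$ separately. The compositions $A_Z\to\prod_{Z'\geq Z}A_{Z'}\to\prod_{Z'\geq Z}B$ are natural in $Z$. They give a map
\[
\cA_R\to B^*:=\colim_Z\prod_{Z'\geq Z}B.
\]
The map $B\to B^*$ is a filtered colimit of split maps, so it is pure. In either case, the map from $\cA_R$ extends to $\cB_R$ by Lemma \ref{lem.Cover}.
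\end{proof}

\section{Examples}

We work over $\bC$ with commutative dg algebras. They carry a second grading, called \emph{weight} and written as a subscript.

We model derived global sections by the Thom-Whitney algebra of an affine cover \cite{Nav87}. For a cover by $n$ open sets, its elements are compatible polynomial differential forms on the faces of the $(n-1)$-simplex, with coefficients in the sections over the corresponding intersections. It is a commutative dg algebra concentrated in degrees $0,\dots,n-1$, and it contains the global sections as its degree zero cocycles.

\subsection{Enlarging the algebra does not suffice}

\begin{proposition}\label{prop.Graded}
Suppose $R$ is a finitely generated Cohen-Macaulay domain of dimension $n\geq2$, graded by nonnegative rational weights, with $R_0=\bC$ and $R_w=0$ for $0<w<1$. Let $\fm=R_{>0}$. Then there is a BCM $R_\fm$-algebra $B$ such that $H^n_\fm(R)\to H^n_\fm(B)$ kills all classes of weight $\geq2-n$.
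\end{proposition}
\begin{proof}
Write $H=H^n_\fm(R)$. Let $D$ be the Thom-Whitney algebra of the cover of $\Spec R\setminus\{\fm\}$ given by a homogeneous system of parameters. Its cohomology is $R$ in degree $0$ and $H$ in degree $n-1$. We apply a truncation familiar from rational homotopy theory to the sum of degree and weight.

For each weight $w$, let $d(w)$ be the least integer with $d(w)+w\geq1$. Choose a vector space complement $E_w$ to the coboundaries in $D_w^{d(w)}$, and set
\[
\overline C=\bigoplus_w\big(E_w\oplus D_w^{>d(w)}\big),\qquad C=\bC\oplus\overline C\subseteq D.
\]
Every homogeneous element of $\overline C$ has degree plus weight at least $1$. Conversely, $\overline C$ contains every homogeneous element of $D$ with degree plus weight at least $2$. So $\overline C$ is closed under the differential and under products. It also contains $\fm$, since $\fm$ has weights $\geq1$ and $D$ has no coboundaries in degree zero. Thus $C$ is a commutative dg $R$-algebra with an $R$-algebra map $C\to C/\overline C=R/\fm$.

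By construction, the cohomology of $C$ is $R$ in degree $0$ and $H_{\geq2-n}$ in degree $n-1$. So $C$ agrees with $R$ away from $\fm$. Since $\RG_\fm(D)=0$ and $D/C$ has $\fm$-power torsion cohomology, we get
\[
\RG_\fm(C)\cong(D/C)[-1]\cong(H/H_{\geq2-n})[-n].
\]
Hence $C$ is weakly CM, and $H\to H^n_\fm(C)$ kills $H_{\geq2-n}$. Take $B=\sB(C)_\fm$. By Lemma \ref{lem.Cover}, it is weakly CM and maps to $R/\fm$, so it is BCM.
\end{proof}

\begin{theorem}\label{thm.NoEnlargement}
Let $P=\bC[x,y,z]$, let $P^{(3)}$ be its third Veronese subring, and set $R=P^{(3)}+x^3P$. Localize all three rings at the origin, so that $Y=\Spec P\to\Spec R$ is finite and birational. There is a BCM $R$-algebra $B$ with the following properties.
\begin{enumerate}[\rm (1)]
\item $x^2y^2z^2\in(x^3,y^3,z^3)B$.
\item If $B\to B'$ is a map of BCM $R$-algebras, then $R\to B'$ does not factor through $\RG(Y,\cO_Y)=P$ in $D(R)$.
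\item $B$ and $P$ are BCM $P^{(3)}$-algebras that do not map to a common BCM $P^{(3)}$-algebra.
\end{enumerate}
\end{theorem}
\begin{proof}
Before localizing, give the variables weight $1/3$. Let $P_{[i]}$ be the span of the monomials of degree $i$ modulo $3$. Then $R=P_{[0]}\oplus x^3P_{[1]}\oplus x^3P_{[2]}$ is Cohen-Macaulay and has no weights strictly between $0$ and $1$. Let $B$ be given by Proposition \ref{prop.Graded}. The \v{C}ech class of $x^2y^2z^2/(x^3y^3z^3)$ has weight $-1$, so it vanishes in $H^3_\fm(B)$. As $x^3,y^3,z^3$ is a regular sequence on $B$, this proves (1).

We claim that (1) fails in every $P$-algebra $B'$ on which $x^3,y^3,z^3$ is a regular sequence with nonzero quotient. The higher Koszul homology of $x,y,z$ on $B'$ vanishes, so $\Tor_1^P(N,B')=0$ for all $N$ of finite length. The socle inclusion $\bC\to P/(x^3,y^3,z^3)$ therefore gives an injection
\[
0\neq B'/(x,y,z)B'\xrightarrow{\ x^2y^2z^2\ }B'/(x^3,y^3,z^3)B'.
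\]
This proves the claim. Since $R$ and $P$ are finite local extensions of $P^{(3)}$, it also proves (3).

For (2), suppose $\phi:P\to B'$ is $R$-linear with $\phi(1)=1$. Since $x^3P\subseteq R$, we have $x^6\phi(ab)=(x^3a)(x^3b)=x^6\phi(a)\phi(b)$ in $B'$. The element $x^3$ is a nonzerodivisor on $B'$, so $\phi$ is a ring map. This contradicts (1) and the claim.
\end{proof}

\begin{remark}
The relation in (1) is the one that Roberts used to show that solid closure is nontrivial on regular rings of characteristic zero \cite{Rob94}. Here it holds in a BCM algebra over $P^{(3)}$. Thus this rational singularity is not BCM-rational with respect to $B$, in the terminology of \cite{MS21}.
\end{remark}

\subsection{One square does not suffice}

\begin{theorem}\label{thm.OneSquareFails}
There is a three-dimensional normal local domain $(R,\fm)$ essentially of finite type over $\bC$, and a nonzero ideal $I$, with the following property. Let $S=R[It]$, with homogeneous maximal ideal $\fn$, and let $Y=\Proj S$. Then there is a commutative diagram of rings
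\[
\xymatrix{
S_\fn\ar[r]\ar[d] & R\ar[d]\\
B_S\ar[r] & B_R
}
\]
where $B_S$ is BCM over $S_\fn$ and $B_R$ is BCM over $R$, but there is no map of derived $R$-algebras $\RG(Y,\cO_Y)\to B_R$.
\end{theorem}
\begin{proof}
We construct a graded ring $R$ and localize it at $\fm=R_{>0}$ at the end. Let $T=\bC[x_0,\dots,x_3]/(x_0^4+\dots+x_3^4)$ and $X=\Proj T$, and let $g\in T_2$ be general. Let $R$ be the second Veronese subring of $T[y]/(y^2-g)$, so that
\[
R_w=T_{2w}\oplus T_{2w-1}y.
\]
It is a normal Cohen-Macaulay domain of dimension three. Using the same multiplication rule, define
\[
Y=\Spec_X\Big(\bigoplus_{w\geq0}\cO_X(2w)\oplus\bigoplus_{w\geq1}\cO_X(2w-1)y\Big).
\]
This integral scheme is a flat double cover of the blowup of the vertex of $\Spec T^{(2)}$, and that blowup is smooth. So $Y$ is Cohen-Macaulay and projective over $R$. The map $Y\to\Spec R$ is an isomorphism away from $\fm$, so it is the blowup of an ideal $I$. Replacing $I$ by a power, Serre vanishing lets us assume that
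\begin{equation}\label{eq.Serre}
H^i(Y,\omega_Y\otimes I^m\cO_Y)=0\quad\text{for all } i,m\geq1.
\end{equation}

Set $A=\RG(Y,\cO_Y)$. Its cohomology is $R$ in degree $0$, together with $H^2(X,\cO_X)=\bC$ in degree $2$ and weight $0$.

\begin{claim}\label{clm.Socle}
$A$ is weakly CM, and the socle of $H^3_\fm(A)$ has weight zero.
\end{claim}
\begin{proof}[Proof of claim]
Let $E=H^3_{T_{>0}}(T)$. It lives in degrees $\leq0$, and its socle is $E_0=H^2(X,\cO_X)$. We have $H^3_\fm(R)_w=E_{2w}\oplus E_{2w-1}y$, and the boundary map $H^2(A)\to H^3_\fm(R)$ is the inclusion of $E_0$. So $A$ is weakly CM and $H^3_\fm(A)=H^3_\fm(R)/E_0$, which vanishes in positive weights.

Let $\xi=e+e'y\neq0$ have negative weight. If $e'\neq0$, then $T_2e'\neq0$. If $e'=0$, then $T_1y\cdot e\neq0$. In either case some element of $R_1\xi$ has nonzero $y$-component, and so is not in $E_0$.
\end{proof}

Represent $A$ by the Thom-Whitney algebra for a cover of $X$ by three affine opens. Choose a cocycle $a\in A^2_0$ generating $H^2(A)$. Then $a^2=0$ for degree reasons, and we may replace $A$ by its quasi-isomorphic subalgebra $\bC\oplus\bC a\oplus A_{>0}$. Define a commutative dg $R$-algebra
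\[
C=\bC[u]\oplus A_{>0},
\]
where $u$ is a cocycle of degree $2$ and weight $0$ that acts on $A_{>0}$ as $a$ does. The algebra map $C\to A$ sending $u$ to $a$ has kernel $M=u^2\bC[u]$, which is killed by $\fm$. It has an $R$-linear section $\iota$ with $\iota(a)=u$. So $C=\iota(A)\oplus M$ as a complex of $R$-modules. Since $M$ lies in degrees $\geq4$, the algebra $C$ is weakly CM and $H^3_\fm(C)=H^3_\fm(A)$. The summand $\bC u^2$ defines a nonzero class of weight zero
\[
\theta\in\Hom_{D(R)}(\bC[-4],C)=\Ext^4_R(\bC,C).
\]

Let $C'=C[b]$, where $b$ has degree $1$ and weight $0$, and $db=u$. Then $C'/C\cong C[-1]$. So $C'$ is weakly CM and $H^3_\fm(C')=H^3_\fm(C)$. Construct $B=\sB(C')$ using homogeneous classes, and write $\psi:C\to B$ for the structure map. The augmentation $C'\to R/\fm$ extends to $B$, so $B_R:=B_\fm$ is BCM.

\begin{claim}\label{clm.Survives}
The class $\psi\theta\in\Ext^4_R(\bC,B)=\Ext^4_R(\bC,B_R)$ is nonzero.
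\end{claim}
\begin{proof}[Proof of claim]
For a weakly CM complex $N$, we have $\Ext^i_R(\bC,N)=0$ for $i\leq2$, and $\Ext^3_R(\bC,N)$ is the socle of $H^3_\fm(N)$. In particular $\Ext^3_R(\bC,C'/C)=0$, so $\theta$ stays nonzero in $C'$.

Let $C'=C^{(0)}\to C^{(1)}\to\cdots$ be the stages in the construction of $B$. The algebra $C'$ has nonnegative weights, and its weight zero part $\bC[u,b]$ is quasi-isomorphic to $\bC$. By induction, all the adjoined variables have weight at least $1$. Thus $C^{(i+1)}/C^{(i)}$ is filtered by direct sums of copies of $C^{(i)}[-d]$, with $d\geq0$ and with weights raised by at least $1$.

By Claim \ref{clm.Socle}, $\Ext^3_R(\bC,C^{(0)})$ has weight zero. Inductively, $\Ext^3_R(\bC,C^{(i)})$ has weights $\geq0$ and $\Ext^3_R(\bC,C^{(i+1)}/C^{(i)})$ has weights $\geq1$. Hence $\Ext^4_R(\bC,C^{(i)})\to\Ext^4_R(\bC,C^{(i+1)})$ is injective in weight zero. The functors $\Ext^j_R(\bC,-)$ commute with filtered colimits in $D^{\geq0}(R)$, and the claim follows.
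\end{proof}

Suppose that $\phi:A\to B_R$ is a map of derived $R$-algebras. We also write $\psi$ for the map $C\to B_R$. Let $q:A\to\bC[-2]$ take the coefficient of $a$, so that we have a triangle
\[
R\to A\xrightarrow{q}\bC[-2]\xrightarrow{+1}.
\]
The maps $\phi$ and $\psi\iota$ agree on $R$, and $\Ext^2_R(\bC,B_R)=0$. So $\phi=\psi\iota$ in $D(R)$.

Now view $a$ and $u$ as multiplication operators. Checking on $1$, on $a$ and on $A_{>0}$ gives an identity of chain maps $A[-2]\to C$,
\[
u\circ\iota-\iota\circ a=\theta\circ q[-2].
\]
Both $\psi$ and $\phi$ are multiplicative, and $H^2(B_R)=0$. Therefore $\psi\circ u=0$ and $\psi\iota\circ a=\phi\circ a=0$ in $D(R)$. It follows that $\psi\theta\circ q[-2]=0$, so $\psi\theta$ factors through a map $R[-1]\to B_R$. Every such map is zero, which contradicts Claim \ref{clm.Survives}. Thus $\phi$ does not exist.

It remains to construct $B_S$. Let $\widetilde Y=\Spec_Y\bigoplus_{m\geq0}I^m\cO_Y$. It is Cohen-Macaulay, and it is proper and birational over $S=R[It]$. The pushforward of $\omega_{\widetilde Y}$ to $Y$ is $\bigoplus_{m\geq1}\omega_Y\otimes I^m\cO_Y$. By \eqref{eq.Serre}, Grothendieck duality and \eqref{eq.Duality}, the derived $S$-algebra $\widetilde A=\RG(\widetilde Y,\cO_{\widetilde Y})$ is weakly CM.

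Regard $A$ and $C$ as $S$-algebras through $S\to R$. Restriction to the zero section gives a map $\widetilde A\to A$, and we form the derived $S$-algebra $\widetilde C=\widetilde A\times_AC$. The fiber of $\widetilde C\to\widetilde A$ is $M$, a sum of copies of $S/\fn$ in degrees $\geq4=\height\fn$. So $\widetilde C$ is weakly CM over $S$. By Lemma \ref{lem.Cover}, the map $\widetilde C\to C\to B_R$ extends to $B_S:=\sB(\widetilde C)_\fn$. This algebra is weakly CM and maps to $S/\fn$, so it is BCM. Localizing $R$ at $\fm$ completes the proof.
\end{proof}

Theorem \ref{thm.OneSquareFails} concerns one particular surjection, while the Main Theorem uses infinite sequences of them. We do not settle the intermediate case.

\begin{question}
Suppose that every single surjection $S\to R$ from a reduced, locally equidimensional, finite type $R$-algebra is covered by a ring map $B_S\to B$ with $B_S$ weakly CM. Does $B$ receive a map of derived $R$-algebras from $\RG(Y,\cO_Y)$ for every proper surjective $Y\to\Spec R$?
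\end{question}

\end{document}
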